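# The Exact Noise Threshold of Ridge Analysis and Wideband Frequency Modulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ridges of time-frequency representations estimate the instantaneous frequency (IF) of an oscillation, and they break down in strong noise. We determine the noise level at which breakdown becomes unavoidable. A signal of power $\rho$ is observed in white noise. Its IF is band-limited, with one degree of freedom per unit time, and has size $\beta\to\infty$. We prove an all-or-nothing transition at $\rho=\log\beta$. Below this level, no estimator of a Gaussian IF improves asymptotically on the prior mean. Above it, the optimal mean squared error is that of the linearized model, with the exact constant, in both the Bayes and the minimax sense. The optimum is attained by refining a coherent ridge, which maximizes a windowed correlation over frequency curves. As a consequence, analog frequency modulation with optimal demodulation needs asymptotically no more power than Shannon's bound demands of any transmission scheme. We also show that our window length is optimal up to powers of $\log\log\beta$, and that low-degree polynomial statistics fail even well above the threshold.

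**Keywords:** adaptive harmonic model; all-or-nothing transition; band-limited function; frequency modulation; instantaneous frequency; ridge; threshold effect.

## 1. Introduction

A ridge of a scalogram or spectrogram is a curve of maxima along the frequency axis. It is the standard estimator of the instantaneous frequency (IF) of a nonstationary oscillation [2, 3]. Liu, Sheu and Wu [1] recently treated the ridge of a noisy signal as a random process. For the adaptive harmonic model (AHM) of [4], they studied its regularity and bounded its deviation from the ridge of the clean signal. Their bounds apply when the signal exceeds the noise within a single analysis window. They also observed numerically that a penalized fit, which pools many windows, is more accurate than the pointwise maximum.

The programme in [1] has four steps: modelling, defining the ridge, extracting it, and assessing the extraction. The last two are left open there. We address the question underlying both. *How much noise can any method tolerate, and which method tolerates that much?*

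This question is older than ridge analysis, because the IF is the message in frequency modulation (FM). Rice [5] described the threshold of the FM discriminator, and Youla [6] derived the maximum a posteriori receiver. Wozencraft and Jacobs [7] gave an approximate analysis of anomalous errors. Goblick [8] and Van Trees [9] compared analog modulation with the rate-distortion bound. Sharp results are available for the transmission of a single parameter [10–12], where the best error exponent is only one sixth of the rate-distortion exponent. For nonparametric IFs, chirplet chains [13, 14] give detection algorithms. To our knowledge, the threshold of the optimal estimator of an IF waveform has not been located, and it was not known whether FM can reach the rate-distortion bound.

We settle both points in the wideband limit. Suppose that $\sqrt\rho\,e^{i\phi}$ is observed in white noise, and that $\phi'$ is stationary Gaussian with standard deviation $\beta$ and spectrum $[-\pi,\pi]$. If $\beta\to\infty$ and $\rho/\log\beta\to r$, then

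$$
\mathbb E\big|\phi'(0)-\mathbb E[\phi'(0)\mid \text{data}]\big|^2\sim
\begin{cases}\beta^2,& r<1,\\[2pt] \pi^2/(6\rho),& r>1.\end{cases}
$$

For comparison, this IF is effectively constant only over windows of length $\beta^{-1/2}$. The signal dominates the noise in such a window only if $\rho\gtrsim\sqrt\beta$. The true threshold is exponentially smaller.

The paper makes four contributions.

1. We locate the threshold and find the exact error on both sides (Theorems 1 and 3).
2. We deduce that wideband FM is asymptotically Shannon-optimal (Corollary 1).
3. We construct a ridge that works down to the threshold, also with unknown amplitude modulation and with other well-separated components (Theorem 2).
4. We prove that short windows and low-degree statistics cannot do this (Theorem 4).

All-or-nothing transitions are known for sparse priors [15, 16], where they are proved by conditional second moment methods. Our lower bound is a blockwise, entropic version of that method. The difficulty here is that two IFs can agree on an arbitrary part of an infinite time axis. Our upper bound uses Landau's eigenvalue count [17] to localize the metric entropy of band-limited functions [18] to the set where two IFs disagree. A tapered window then turns this into a bound at a single time.

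Section 2 introduces the model, and Section 3 studies correlations between modulated signals. Section 4 defines the estimators. The theorems are stated in Section 5 and discussed in Section 6. Section 7 contains all proofs, and the appendix states the classical results that they use.

## 2. Preliminary

We use complex signals, with frequencies measured in radians per unit time from a known carrier. The observation is

$$
dY(t)=f(t)\,dt+dZ(t),\qquad t\in\mathbb R. \tag{1}
$$

Here $Z$ is a two-sided complex Brownian motion, whose real and imaginary parts are independent with variance $|t|/2$. Except in Theorem 2, $f=\sqrt\rho\,e^{i\phi}$. The IF is $\phi'$. The *spectrum* of a tempered function is the support of its Fourier transform $\widehat h(\omega)=\int e^{-it\omega}h(t)\,dt$.

**Assumption 1.** The set $\Omega\subset[-\pi,\pi]$ is symmetric and is a finite union of compact intervals of positive length.

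Put $\Omega_\epsilon=\Omega+[-\epsilon,\epsilon]$ and

$$
r_\epsilon=\frac{|\Omega_\epsilon|}{2\pi},\qquad v_\epsilon=\frac1{4\pi}\int_{\Omega_\epsilon}\omega^2\,d\omega .
$$

Write $r_*$ and $v_*$ for the values at $\epsilon=0$. Let $\mathcal F(b)$ be the class of real continuous functions $h$ with spectrum in $\Omega$ and $|h(t)|\le b(1+|t|)$. The growth allowance lets this class contain Gaussian sample paths.

**Assumption 2.** The IF is $\phi'=\beta X$, where $X$ is a centered stationary Gaussian process with variance one and

$$
\operatorname{Cov}(X(t),X(0))=\int e^{it\omega}p(\omega)\,d\omega .
$$

The density $p$ is bounded, vanishes off $\Omega$, and is continuous and positive in the interior of $\Omega$. The phase $\phi(0)$ is uniform on $[0,2\pi)$, and $X$, $\phi(0)$ and $Z$ are independent.

If the carrier is of order $\beta$, the IF changes appreciably only over about $\beta$ oscillations. Thus $\beta\to\infty$ is the slowly varying limit of the AHM, and also the wideband limit of FM.

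Throughout, Assumption 1 holds, $L=\log\beta$, and $\beta$ is large. Except in Corollary 1 and Theorem 4, we assume

$$
\rho/L\to r\in(0,\infty).
$$

The constants $c,C>0$ may depend on fixed parameters, but not on $\beta$, the signal, or the length of the record.

For deterministic $g\in L^2$ and $a,y>0$, we have

$$
\mathbb P\Big(\Big|\int g\,dZ\Big|>\sqrt y\,\|g\|_2\Big)\le e^{-y},\qquad
\mathbb P\Big(2\sqrt\rho\operatorname{Re}\!\int g\,dZ>a\rho\|g\|_2^2+\frac ya\Big)\le e^{-y}. \tag{2}
$$

For $g\in C^1(I)$, the integral is defined pathwise by parts, and

$$
\Big|\int_I g\,dZ\Big|\le\sup_I|Z|\,\Big(2\sup_I|g|+\int_I|g'|\Big). \tag{3}
$$

## 3. Correlations of frequency-modulated signals

We begin with three elementary facts.

**Lemma 1.** *There is an absolute constant $C_0\ge1$ with the following property. If $h$ has spectrum in $[-2\pi,2\pi]$ and $|h(t)|\le b(1+|t|)$, then $|h^{(n)}(t)|\le C_0^nb(1+|t|)$ for all $n$. The Taylor polynomial $P$ of $h$ at $0$ of degree less than $N$ satisfies*

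$$
\sup_{[-T,T]}|h-P|\le b(1+T)\,(eC_0T/N)^N .
$$

**Lemma 2.** *Let $P=\Theta'$ be a real polynomial of degree less than $N$. Let $I$ be a bounded interval, $\lambda>0$, and $U=\{t\in I:|P(t)|>\lambda\}$. Then $U$ and $I\setminus U$ have at most $2N$ components each, and $|\int_Ue^{i\Theta}|\le CN/\lambda$.*

**Lemma 3.** *Under Assumption 2, let $\|X\|_b=\sup_t|X(t)|/(1+|t-b|)$. For $0\le a\le c$ and $n\ge1$,*

$$
\mathbb E\exp\Big(a\sum_{b=0}^{n-1}\|X\|_b^2\Big)\le e^{Can}.
$$

*In particular, $X(b+\cdot)\in\mathcal F(\|X\|_b)$ almost surely, and $\mathbb P(\|X\|_0>y)\le Ce^{-cy^2}$.*

For two signals with phase difference $\delta$, their correlation on the block $[b,b+1]$ is

$$
q_b=\int_b^{b+1}e^{i\delta(t)}\,dt .
$$

A nonnegligible correlation forces the two IFs to be close.

**Proposition 1.** *Fix $\eta\in(0,1)$ and $\alpha\ge1$, and let $\delta'\in\mathcal F(2\beta^2)$.*

*(a) If $|q_0|\ge\eta$, then $|\delta'|\le\beta^\eta$ on $[0,1]$.*

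*(b) If $|q_0|\ge L^{-\alpha}$, then $|\delta'|\le L^{\alpha+2}$ on a subinterval of $[0,1]$ of length $L^{-\alpha-1}$.*

For two independent signals satisfying Assumption 2, $\delta'$ has the law of $\sqrt2\beta X$. The next result says that each strongly correlated block costs about $r_*L$ in log-probability, however these blocks are arranged.

**Proposition 2.** *Let $\delta'=\sqrt2\beta X$ and fix $\eta\in(0,1)$. Among the blocks $b=0,\dots,n-1$, let $n_1$ count those with $|q_b|\ge\eta$, and let $n_2$ count those with $|q_b|\ge L^{-2}$. The terms $o(1)$ below are uniform in $n$.*

*(a) If $0<a<(1-\eta)r_*$, then $\log\mathbb Ee^{aLn_1}=o(1)\,n$.*

*(b) There is $a_0>0$, depending only on $p$, such that $\log\mathbb Ee^{a_0Ln_2}=o(1)\,n$.*

*(c) For fixed $\alpha\ge1$, $\mathbb P(|q_0|\ge L^{-\alpha})\le\exp(-cL^2/\log L)$.*

## 4. Definition of coherent ridges

A scalogram correlates the data with a windowed pure tone, so its ridge is a maximum over constant frequency curves. We instead maximize over all admissible curves, and use a much longer window. Fix $\epsilon\in(0,1/2)$ and set

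$$
\kappa=1-\epsilon,\qquad \nu=\lceil3L\rceil,\qquad R=\lceil12\nu/\epsilon\rceil,\qquad J=\lceil2\epsilon^{-1}\log L\rceil,
$$

$$
I_j=[-jR,jR],\qquad w=\sum_{j=1}^J\kappa^j\,1_{I_j}.
$$

The window $w$ has length of order $L\log L$.

**Definition 1.** Let $\mathcal C\subset\mathcal F(\beta)$ be nonempty and closed under locally uniform convergence. For $\zeta\in\mathcal C$, put

$$
W_Y(t,\zeta)=\int w(\tau)\exp\Big(-i\int_0^\tau\zeta\Big)\,dY(t+\tau).
$$

The *coherent ridge* at time $t$ is $\zeta^*(0)$, where $\zeta^*$ maximizes $|W_Y(t,\cdot)|^2$ over $\mathcal C$.

By Lemma 1, $\mathcal C$ is compact. By (3), the criterion is continuous. Hence a measurable maximizer exists. From now on we take $t=0$, and write

$$
\psi^*(\tau)=\arg W_Y(0,\zeta^*)+\int_0^\tau\zeta^* .
$$

### 4.1. Refinement of the coherent ridge

To attain the exact constant, we add a local phase fit and a linear correction, in the manner of Le Cam's one-step estimator. Set

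$$
B=\exp(\log^3L),\qquad T_0=L^{1/10},\qquad I_0=[-T_0,T_0],\qquad N'=\lceil e^2C_0T_0\rceil .
$$

Let $\mathcal P$ be the set of real polynomials of degree at most $N'$ whose $C^1(I_0)$ norm is at most $B^2$.

Fix a real even function $k$ such that $0\le\widehat k\le1$, $\widehat k=1$ near $\Omega_\epsilon$, $\widehat k=0$ off $\Omega_{2\epsilon}$, and $|k(t)|+|k'(t)|\le Ce^{-\sqrt{|t|}}$. One obtains $\widehat k$ by convolving $1_{\Omega_{3\epsilon/2}}$ with a narrow Gevrey bump of order $3/2$.

**Definition 2.** Take $\mathcal C=\mathcal F(\beta)$. Let $Q\in\mathcal P$ maximize $\operatorname{Re}\int_{I_0}e^{-i(\psi^*+Q)}dY$, and put

$$
V=\int_{I_0}k'Q\,dt+\rho^{-1/2}\operatorname{Im}\int_{I_0}k'e^{-i(\psi^*+Q)}\,dY .
$$

The *refined ridge* is $\widehat\xi=\zeta^*(0)-[V]$, where $[V]$ is the point of $[-2B,2B]$ nearest to $V$.

## 5. Main results

### 5.1. The threshold

Under Assumption 2, define

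$$
\operatorname{mmse}(\beta,\rho)=\mathbb E\big|\phi'(0)-\mathbb E[\phi'(0)\mid Y]\big|^2 ,
$$

where the whole record $(Y(t))_{t\in\mathbb R}$ is available. Let $\mu_n$ and $\mu_n^0$ be the laws of $Y$ and $Z$ on $[0,n]$. We write $\mathrm{KL}$ for relative entropy.

**Theorem 1.** *Suppose that Assumption 2 holds.*

*(a) If $r<r_*$, then $\operatorname{mmse}(\beta,\rho)=(1-o(1))\beta^2$. Moreover, $\sup_{n\ge1}n^{-1}\mathrm{KL}(\mu_n\|\mu_n^0)\to0$.*

*(b) If $r>r_*$, then $\operatorname{mmse}(\beta,\rho)=(1+o(1))\,v_*/\rho$.*

**Remark 1 (Interpretation of Theorem 1).** The channel (1) has capacity $\rho$. Describing the IF to unit accuracy takes about $r_*L$ nats per unit time. The transition occurs where these two rates are equal. Below it, a capacity argument gives only $\operatorname{mmse}\ge\beta^{2-2r/r_*-o(1)}$, whereas part (a) excludes even a constant-factor gain. Above it, a capacity argument gives no upper bound, since FM is a fixed modulation.

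In physical units, take a message of bandwidth $W$ Hz, signal power $\mathsf P$ and one-sided noise density $\mathsf N_0$. Then $\Omega=[-\pi,\pi]$, $\rho=\mathsf P/(2W\mathsf N_0)$, and $\beta$ is $\pi$ times the root mean square modulation index. The threshold is

$$
\mathsf P/\mathsf N_0\sim2W\log\beta .
$$

Part (b) says that the classical high-SNR formula for FM remains valid down to this level.

Let $\mathsf D_{\rm FM}(\rho)=\inf_{\beta>0}\operatorname{mmse}(\beta,\rho)/\beta^2$ be the least error with which FM can convey $X$. Let $\mathsf D_{\rm Sh}(\rho)$ be the distortion-rate function of $X$ at rate $\rho$. No encoder of power $\rho$ can beat $\mathsf D_{\rm Sh}(\rho)$, whatever its bandwidth and delay.

**Corollary 1.** *As $\rho\to\infty$,*

$$
\log\mathsf D_{\rm FM}(\rho)\sim\log\mathsf D_{\rm Sh}(\rho)\sim-2\rho/r_* .
$$

Equivalently, as the target distortion tends to zero, the ratio of the power needed by FM to Shannon's minimum tends to one.

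### 5.2. Accuracy of coherent ridges

The next two theorems concern deterministic signals. The first allows the amplitude modulation and the separated components of the AHM.

**Theorem 2.** *Let $r>r_*$, and choose $\epsilon$ so that $\kappa^3r>r_\epsilon$. Let*

$$
f=Ae^{i\phi}+\sum_{m=2}^MA_me^{i\phi_m},
$$

*where $M\ge1$ is fixed, $\phi'\in\mathcal C$, and $A\ge\sqrt\rho$ is continuous. For $m\ge2$, suppose that*

$$
|A_m|+|A_m'|\le L^2,\qquad |\phi_m''|\le\beta^{3/2},\qquad |\phi_m'-\zeta|\ge\beta\quad\text{for all }\zeta\in\mathcal C .
$$

*Then, with probability at least $1-C\exp(-L\log^2L)$, the coherent ridge satisfies*

$$
|\zeta^*(0)-\phi'(0)|\le2\exp(\log^3L)=\beta^{o(1)} .
$$

For example, one may take $\mathcal C=\{\zeta\in\mathcal F(\beta):|\zeta|\le\beta\}$ and $|\phi_m'|\ge2\beta$. The estimator needs no knowledge of the amplitudes.

For $f=\sqrt\rho\,e^{i\phi}$, let $\mathcal R(\beta,\rho)$ be the minimax mean squared error for estimating $\phi'(0)$, over all $\phi$ with $\phi'\in\mathcal F(\beta)$.

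**Theorem 3.** *If $r<r_*$, then $c\beta^2\le\mathcal R(\beta,\rho)\le\beta^2$. If $r>r_*$, then $\mathcal R(\beta,\rho)=(1+o(1))\,v_*/\rho$. More precisely, if $\kappa^3r>r_\epsilon$, the refined ridge satisfies*

$$
\sup_{\phi'\in\mathcal F(\beta)}\mathbb E|\widehat\xi-\phi'(0)|^2\le\frac{v_{2\epsilon}+o(1)}{\rho}. \tag{4}
$$

### 5.3. Short windows and low-degree statistics

Let $Y_T$ denote the data on $[-T,T]$, and let $\mathbb E_0$ be expectation under pure noise. A *polynomial of degree at most $D$ in $Y_T$* is an element of the sum of the Wiener chaoses of orders at most $D$.

**Theorem 4.** *Suppose that Assumption 2 holds, and fix $\alpha\ge1$. There is $c>0$ such that the following hold uniformly for $\rho\le L^\alpha$ and integers $1\le T\le L^\alpha$.*

*(a) If $\rho T\le cL^2/\log L$, then $\mathbb E\big[\mathbb E[X(0)\mid Y_T]^2\big]\to0$.*

*(b) If $D\le cL^2/\log^2L$, then*

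$$
\sup_F\big(|\mathbb EF-\mathbb E_0F|+|\mathbb E[X(0)F]|\big)\to0,
$$

*where $F$ ranges over the polynomials of degree at most $D$ in $Y_T$ with $\mathbb E_0F^2=1$.*

**Remark 2.** Suppose that $\rho\asymp L$. By part (a), every ridge computed from a window of length at most $cL/\log L$ is uninformative, however large $r$ is. The coherent ridge succeeds with length $O(L\log L)$. Part (b) covers the scalogram and the Wigner distribution of $Y_T$, and all polynomials of degree at most $D/2$ in their values. Under the low-degree heuristic [19], it suggests that reaching the threshold takes time superpolynomial in $\beta$. This is evidence, not a proof of computational hardness.

## 6. Conclusion

For band-limited IFs, the breakdown of frequency estimation is a sharp transition at the Shannon limit. A ridge reaches this limit if it integrates the phase coherently along curves, over a window that grows logarithmically with $\beta$.

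The results have limitations. The noise is white, and the exact constants assume a constant amplitude. The statements are asymptotic, and we make no claim for small $\beta$. We give no efficient algorithm for the maximization in Definition 1.

We also do not treat the critical case $r=r_*$. We conjecture that the transition lies, to within $o(1)$, where $\rho$ equals the information rate of the linearized model,

$$
\frac1{4\pi}\int_\Omega\log\Big(1+\frac{4\pi\rho\beta^2p(\omega)}{\omega^2}\Big)\,d\omega .
$$

## 7. Proofs

### 7.1. Proofs of Lemmas 1–3

Fix a Schwartz function $k_0$ with $\widehat{k_0}=1$ near $[-2\pi,2\pi]$.

*Lemma 1.* We have $h'=k_0'*h$ and $1+|t-s|\le(1+|t|)(1+|s|)$. This gives the bound for $n=1$, with $C_0=\max\{1,\int(1+|s|)|k_0'(s)|\,ds\}$. Iteration gives it for all $n$. The last claim follows from Taylor's theorem and $N!\ge(N/e)^N$.

*Lemma 2.* The constant case is immediate. Otherwise the equations $P=\pm\lambda$ have at most $2N-2$ solutions, which bounds the numbers of components. The zeros of $P'$ cut $U$ into at most $3N$ intervals on which $P$ is monotone. Apply Lemma A1(c) to each.

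*Lemma 3.* By the spectral representation, the paths of $X$ have spectrum in $\Omega$, and $X=k_0*X$. The Cauchy–Schwarz inequality gives

$$
\|X\|_b^2\le C\int\frac{X(s)^2}{(1+|s-b|)^2}\,ds .
$$

Hence $\sum_{b=0}^{n-1}\|X\|_b^2\le\int uX^2$, with $0\le u\le C$ and $\int u\le Cn$. The covariance operator of $\sqrt u\,X$ has trace $\int u$ and eigenvalues $\lambda_j\le2\pi\|p\|_\infty\|u\|_\infty$. For small $a$,

$$
\mathbb Ee^{a\int uX^2}=\prod_j(1-2a\lambda_j)^{-1/2}\le e^{2a\int u}.\qquad\square
$$

### 7.2. Proof of Proposition 1

Let $N=\lceil4L/\log L\rceil$, and let $P$ be the Taylor polynomial of $\delta'$ of degree less than $N$. Since $N\log N=(4-o(1))L$, Lemma 1 gives $|\delta'-P|\le\beta^{-1}$ on $[0,1]$.

Put $E=\{t\in[0,1]:|P(t)|\le L^{\alpha+1}\}$. Replacing $\delta$ by $\delta(0)+\int_0^tP$ and using Lemma 2, we obtain

$$
|q_0|\le|E|+CNL^{-\alpha-1}+\beta^{-1}=|E|+o(L^{-\alpha}).
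$$

Under either hypothesis, therefore, $|E|\ge|q_0|/2$.

In case (a), the Remez inequality gives $\sup_{[0,1]}|P|\le L^{\alpha+1}(8/\eta)^N=\beta^{o(1)}$. In case (b), some component of $E$ has length at least $L^{-\alpha}/(4N)\ge L^{-\alpha-1}$. $\square$

### 7.3. Proof of Proposition 2

*Step 1: reduction.* Let $n_0$ count the blocks with $\|X\|_b>\beta$. Then $n_0\le\beta^{-2}\sum_b\|X\|_b^2$. By Lemma 3, $\log\mathbb Ee^{aLn_0}=o(1)n$ for every fixed $a>0$. Proposition 1 applies on all other blocks.

Suppose that events $G_b$ satisfy

$$
\mathbb P\Big(\bigcap_{b\in S}G_b\Big)\le e^{-a'L|S|}\quad\text{for all }S\subset\{0,\dots,n-1\}. \tag{5}
$$

Expanding the product over $b$ shows that, for $0<a<a'$,

$$
\mathbb E\exp\Big(aL\sum_b1_{G_b}\Big)\le(1+\beta^{a-a'})^n .
$$

By Hölder's inequality, it suffices to verify (5) for the events supplied by Proposition 1.

*Step 2: part (a).* Let $G_b$ be the event that $|\delta'|\le\beta^\eta$ on $[b,b+1]$. Let $E$ be the union of the $\ell$ blocks in $S$, and put $s=4\beta^{2-2\eta}$. Let $\mathcal K$ be the Fourier multiplier $2\pi p$, and let $\mathcal K_E$ be its compression to $L^2(E)$. Markov's inequality gives

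$$
\mathbb P\Big(\bigcap_{b\in S}G_b\Big)\le e^{\ell}\,\mathbb E\exp\Big(-\frac s2\int_EX^2\Big)=e^\ell\det(1+s\mathcal K_E)^{-1/2}.
$$

Let $(e_j)$ be an orthonormal eigenbasis of $\mathcal K_E$. By Jensen's inequality, and since $\sum_j|\widehat{e_j}(\omega)|^2=|E|=\ell$,

$$
\log\det(1+s\mathcal K_E)\ge\sum_j\langle\log(1+s\mathcal K)e_j,e_j\rangle=\frac\ell{2\pi}\int\log(1+2\pi sp).
$$

By Fatou's lemma, the right side is at least $\ell(r_*-o(1))\log s$. Thus (5) holds for every fixed $a'<(1-\eta)r_*$.

*Step 3: part (b).* Fix an interval $\Omega'\subset\Omega$ on which $p\ge c$, and an integer $K\ge2$ with $(K-1)|\Omega'|>2\pi$. Let $G_b$ be the event that $|\delta'|\le L^4$ at some point of $[b,b+1]\cap\lceil L^3\rceil^{-1}\mathbb Z$. This event occurs whenever the conclusion of Proposition 1(b) holds on that block with $\alpha=2$.

From $\ell$ blocks, select $\ell'=\lceil\ell/K\rceil$ whose indices are congruent modulo $K$. Choose one grid point in each. These points are $(K-1)$-separated. By Ingham's inequality, the covariance matrix of $X$ at these points is at least $c$ times the identity. A density bound and a union bound give

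$$
\mathbb P\Big(\bigcap_{b\in S}G_b\Big)\le(CL^3\cdot L^4/\beta)^{\ell'}\le e^{-\ell L/(2K)} .
$$

We may take $a_0=1/(4K)$.

*Step 4: part (c).* The event $\|X\|_0>\beta$ is negligible by Lemma 3. Outside it, $|q_0|\ge L^{-\alpha}$ implies that $|\delta'|\le L^{\alpha+2}$ on one of $1/\tau_0$ fixed intervals of length $\tau_0=1/\lceil2L^{\alpha+1}\rceil$. By stationarity, consider $[0,\tau_0]$. Put $\ell=\lfloor c_1L/\log L\rfloor$ and $\tau=\tau_0/\ell$.

The conditional variance of $X(j\tau)$ given $X(0),\dots,X((j-1)\tau)$ equals $\int|\Pi(e^{i\tau\omega})|^2p(\omega)\,d\omega$ for some monic polynomial $\Pi$ of degree $j$. For any $z\in\mathbb C$ and $y>0$, the set $\{\omega\in\Omega':|e^{i\tau\omega}-z|\le y\tau\}$ has measure at most $Cy$. The mean of $\log|e^{i\tau\omega}-z|$ over $\Omega'$ is therefore at least $\log(c\tau)$.

Factoring $\Pi$ and using Jensen's inequality, we find that the conditional variance is at least $c(c\tau)^{2j}$. For $j<\ell$ and small $c_1$, this exceeds $\beta^{-1/2}$. At each of the $\ell$ points, the event $|\delta'|\le L^{\alpha+2}$ then has conditional probability at most $\beta^{-1/2}$. The total probability is at most $\tau_0^{-1}\beta^{-\ell/2}$. $\square$

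### 7.4. Proof of Theorem 1(a)

In Steps 1–3, only the data on $[0,n]$ are used. Write $x=e^{i\phi}$, which determines $X$. Let $\mathcal I_n$ be the mutual information between $x$ and the data. By the Cameron–Martin formula,

$$
\mathcal I_n=\rho n-\mathrm{KL}(\mu_n\|\mu_n^0). \tag{6}
$$

*Step 1: two copies of the signal.* Let $(x_1,Y)$ follow the model. Under $\mathbb Q$, draw $x_2$ from the posterior given $Y$, conditionally independently of $x_1$. Under $\mathbb Q_0$, draw $x_2$ from the prior, independently of $(x_1,Y)$. Then $\mathrm{KL}(\mathbb Q\|\mathbb Q_0)=\mathcal I_n$.

Define $q_b,n_1,n_2$ using $e^{i\delta}=x_1\overline{x_2}$. Let $U$ be the union of the blocks with $|q_b|<\eta$; we write $b\in U$ for these blocks. Put $dZ_j=dY-\sqrt\rho\,x_j\,dt$ and

$$
F_0=2\sqrt\rho\operatorname{Re}\int_U\overline{x_2}\,dZ_1-\rho|U| .
$$

Under $\mathbb Q_0$, the noise $Z_1$ is independent of $(x_1,x_2)$. Hence $\mathbb E_{\mathbb Q_0}[e^{F_0}\mid x_1,x_2]=1$.

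*Step 2: the mean of $F_0$ under $\mathbb Q$.* Under $\mathbb Q$, the pair $(x_2,Y)$ also follows the model. So each variable $\gamma_b=\operatorname{Re}\int_b^{b+1}\overline{x_2}\,dZ_2$ is $N(0,1/2)$. Substituting $dZ_1=dZ_2+\sqrt\rho(x_2-x_1)\,dt$ gives

$$
F_0=\rho(n-n_1)-2\rho\sum_{b\in U}\operatorname{Re}q_b+2\sqrt\rho\sum_{b\in U}\gamma_b .
$$

The first sum is at most $\eta n_2+nL^{-2}$. Since each $\gamma_b$ is centered,

$$
2\sqrt\rho\,\mathbb E_{\mathbb Q}\sum_{b\in U}\gamma_b=-2\sqrt\rho\,\mathbb E_{\mathbb Q}\sum_{b\notin U}\gamma_b\ge-\eta\rho\,\mathbb E_{\mathbb Q}n_1-2n\sqrt\rho\,\mathbb E\big[|\gamma_0|;\,|\gamma_0|>\eta\sqrt\rho/2\big].
$$

The last term is $o(1)n$. With $G=(1+\eta)\rho n_1+2\eta\rho n_2$, we conclude that

$$
\mathbb E_{\mathbb Q}[F_0+G]\ge\rho n-o(1)n .
$$

*Step 3: the entropy inequality.* Let $\widehat X_n(t)$ be the posterior mean of $X(t)$. Then $\mathbb E_{\mathbb Q}[X_1(t)X_2(t)]=\mathbb E\widehat X_n(t)^2$. Apply Lemma A4 to $F_0+G+\lambda\int_0^nX_1X_2$, where $\lambda\ge0$. Together with (6), this yields

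$$
\mathrm{KL}(\mu_n\|\mu_n^0)+\lambda\int_0^n\mathbb E\widehat X_n(t)^2\,dt\le o(1)n+\log\mathbb E_{\mathbb Q_0}\exp\Big(G+\lambda\int_0^nX_1X_2\Big). \tag{7}
$$

Choose $s>1$ with $sr<r_*$, and put $s'=2s/(s-1)$. Then fix $\eta$ so small that

$$
s(1+\eta)r<(1-\eta)r_*,\qquad 2\eta s'r<a_0 .
$$

Apply Hölder's inequality with exponents $s,s',s'$ to the three terms in the exponent of (7). By Proposition 2, the terms with $n_1$ and $n_2$ contribute $o(1)n$. For the third, integrate out $X_2$ and use Lemma 3, noting that $\int_b^{b+1}X^2\le4\|X\|_b^2$. For $\lambda\le c$,

$$
\mathbb E_{\mathbb Q_0}e^{s'\lambda\int_0^nX_1X_2}\le\mathbb Ee^{C\lambda^2\int_0^nX^2}\le e^{C\lambda^2n}.
$$

Thus the right side of (7) is at most $(C\lambda^2+o(1))n$, uniformly in $n$. Taking $\lambda=0$ proves the relative entropy claim.

*Step 4: the infinite record.* The pair $(x,dY)$ is stationary, because $\phi(0)$ is uniform. By martingale convergence, as $n\to\infty$ with $\beta$ fixed,

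$$
\frac1n\int_0^n\mathbb E\widehat X_n(t)^2\,dt\to\mathbb E\big[\mathbb E[X(0)\mid Y]^2\big]=1-\frac{\operatorname{mmse}(\beta,\rho)}{\beta^2}.
$$

By (7), this limit is at most $C\lambda+o(1)/\lambda$. Let $\beta\to\infty$ and then $\lambda\to0$. $\square$

### 7.5. Proof of Theorem 2

Put

$$
I_*=I_{J+1},\qquad N=\lceil e^2C_0|I_*|\rceil,\qquad\Gamma=L\log^2L .
$$

Both $|I_*|$ and $N$ are of order $L\log L$. Let $\mathcal D$ be the set of real functions $\delta$ with $\delta(0)\in[0,2\pi]$ and $\delta'\in\mathcal F(2\beta)$. After adding a multiple of $2\pi$ to $\psi^*$, we have $\psi^*-\phi\in\mathcal D$. The process $d\widetilde Z=e^{-i\phi}dZ$ is again a complex Brownian motion.

We will use the following consequence of Lemma 1. Any $h$ with spectrum in $[-2\pi,2\pi]$ and $|h(t)|\le2\beta(1+|t|)$ is within $\beta^{-5}$, on $I_*$, of its Taylor polynomial of degree less than $N$.

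*Step 1: the set of disagreement.* Divide $I_*$ into cells of length $1/\lceil L\rceil$. For $\delta\in\mathcal D$, let $P$ be the Taylor polynomial of $\delta'$. Let $U_\delta$ be the union of the cells that meet $\{|P|>L\}$.

By Lemma 2, $U_\delta$ is a union of at most $2N$ grid intervals. It therefore belongs to a fixed family $\mathcal U$ with $\log|\mathcal U|\le C\Gamma$. Also, $U_\delta\setminus\{|P|>L\}$ has measure at most $4N/L$. Lemma 2 now gives, for $j\le J$,

$$
|\delta'|\le2L\ \text{ on }I_*\setminus U_\delta,\qquad\Big|\int_{U_\delta\cap I_j}e^{-i\delta}\Big|\le\frac{CN}L . \tag{8}
$$

Write $u_j=|U_\delta\cap I_j|$.

*Step 2: band-limited cutoffs.* Let $a=\epsilon/(2\nu)$, and let $\sigma$ be the probability density proportional to $(\sin(at)/(at))^{2\nu}$. Its spectrum lies in $[-\epsilon,\epsilon]$. The unnormalized function is at least $1/2$ on $[-1,1]$, so $\sigma(t)\le|at|^{-2\nu}$. Since $aR/2\ge e$,

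$$
\int_y^\infty\sigma\le\beta^{-6}\,y\,\Big(\frac R{2y}\Big)^{2\nu}\qquad(y\ge R/2).
$$

Define $\chi_j=\sigma*1_{[-(j+1/2)R,\,(j+1/2)R]}$ for $j\le J$. Then $0\le\chi_j\le1$, and

$$
\sup_{I_j}(1-\chi_j)\le\beta^{-4},\qquad\int_{\mathbb R\setminus I_{j+1}}(1+|t|)^2\chi_j^2\le\beta^{-4}.
$$

The function $g_j=\chi_j\delta'$ has spectrum in $\Omega_\epsilon$. By (8),

$$
\|g_j\|_2\le\beta L^3,\qquad\int_{\mathbb R\setminus(U_\delta\cap I_{j+1})}g_j^2\le L^4,\qquad\sup_{I_j}|g_j-\delta'|\le\beta^{-2}. \tag{9}
$$

*Step 3: localized entropy.* Fix $U\in\mathcal U$ and $j\le J$. We claim that $\{\delta\in\mathcal D:U_\delta=U\}$ can be partitioned into at most

$$
\exp\big(\kappa^{-1}r_\epsilon u_{j+1}L+C\Gamma\big) \tag{10}
$$

classes, each of diameter at most $L^{-3}$ in $C(I_j)$.

Let $\mathcal H$ be the space of real $L^2$ functions with spectrum in $\Omega_\epsilon$. Its reproducing kernel equals $r_\epsilon$ on the diagonal. In particular, $\sup|g|\le2\|g\|_2$ on $\mathcal H$. Define the self-adjoint operator $\mathcal T$ on $\mathcal H$ by $\langle\mathcal Tg,g\rangle=\int_{U\cap I_{j+1}}g^2$. Then $0\le\mathcal T\le1$ and $\operatorname{tr}\mathcal T=r_\epsilon u_{j+1}$.

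Let $\Pi$ be the spectral projection of $\mathcal T$ onto $(\kappa,1]$. Its rank is at most $\kappa^{-1}r_\epsilon u_{j+1}$. By (9),

$$
\epsilon\|(1-\Pi)g_j\|_2^2\le\langle(1-\mathcal T)g_j,g_j\rangle\le L^4 .
$$

The part $\Pi g_j$ lies in a ball of radius $\beta L^3$. This ball has an $L^{-6}$-net of size at most $(3\beta L^9)^{\operatorname{rank}\Pi}$, which is bounded by an expression of the form (10).

The part $(1-\Pi)g_j$ is bounded by $L^3$. On $I_*$, it is within $\beta^{-5}$ of a polynomial of degree less than $N$ that is bounded there by $2L^3$. These polynomials form a ball in an $N$-dimensional normed space. They have an $L^{-6}$-net of size $(CL^9)^N\le e^{C\Gamma}$.

By (9), the two net points determine $\delta'$ on $I_j$ to within $CL^{-6}$. Specifying also $\delta(0)$ to within $L^{-4}$ proves the claim.

*Step 4: uniform control of the noise.* For $\delta\in\mathcal D$ and $j\le J$, put

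$$
y_\delta=\big(e^{-i\delta}-1_{\mathbb R\setminus U_\delta}\big)1_{I_j},\qquad\text{so that}\qquad(e^{-i\delta}-1)1_{I_j}=y_\delta-1_{U_\delta\cap I_j}.
$$

We claim that there is an event $\mathcal E_1$, of probability at least $1-Ce^{-\Gamma}$, on which, for all such $\delta$ and $j$,

$$
\begin{aligned}
2\sqrt\rho\operatorname{Re}\int y_\delta\,d\widetilde Z&\le\rho\|y_\delta\|_2^2+\kappa^{-1}r_\epsilon u_{j+1}L+C\Gamma,\\
-2\sqrt\rho\operatorname{Re}\int_{U_\delta\cap I_j}d\widetilde Z&\le\epsilon\rho u_j+C\Gamma .
\end{aligned}\tag{11}
$$

The second line follows from (2) with $a=\epsilon$ and a union bound over $(U,j)$. For one representative $\delta_0$ of each class in Step 3, the first line follows from (2) with $a=1$, the count (10), and a union bound.

If $\delta$ lies in the class of $\delta_0$, then $y_\delta-y_{\delta_0}=(e^{-i\delta}-e^{-i\delta_0})1_{I_j}$. Moreover, $\rho\,\big|\|y_\delta\|_2^2-\|y_{\delta_0}\|_2^2\big|\le1$. It remains to show that, outside an event of probability $Ce^{-\Gamma}$,

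$$
\Big|\int_{I_j}(e^{-i\delta}-e^{-i\delta_0})\,d\widetilde Z\Big|\le2\quad\text{whenever }\delta,\delta_0\in\mathcal D\text{ and }\sup_{I_j}|\delta-\delta_0|\le L^{-3}. \tag{12}
$$

By polynomial approximation, $\mathcal D$ has a $\beta^{-3}$-net in $C^1(I_*)$ of size $e^{CNL}\le e^{L^3}$. Consider two net points within $2L^{-3}$ of each other on $I_j$. The corresponding integrand has $L^2$ norm at most $L^{-2}$. By (2), its integral exceeds $1$ in modulus with probability at most $e^{-L^4}$. This permits a union bound over all pairs and all $j$.

Finally, $\sup_{I_*}|\widetilde Z|\le L^2$ except with probability $Ce^{-L^2}$. On that event, (3) shows that replacing $\delta$ and $\delta_0$ by net points changes the integral by at most $\beta^{-1}$. This proves (12), and hence (11).

*Step 5: summation over the windows.* Work on $\mathcal E_1$, take $\delta=\psi^*-\phi$, and put

$$
\Delta_j=2\sqrt\rho\operatorname{Re}\int_{I_j}(e^{-i\psi^*}-e^{-i\phi})\,dY .
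$$

The components with $m\ge2$ contribute $o(1)$ to $\Delta_j$. To see this, integrate by parts once. On $I_*$, the phases $\phi_m-\psi^*$ and $\phi_m-\phi$ have first derivatives of modulus at least $\beta$, and second derivatives $O(\beta^{3/2})$.

Since $A\ge\sqrt\rho$, the contribution of $Ae^{i\phi}$ is at most $2\rho\int_{I_j}(\cos\delta-1)$. By (8),

$$
2\rho\int_{I_j}(\cos\delta-1)=-2\rho u_j-\rho\int_{I_j\setminus U_\delta}|e^{-i\delta}-1|^2+O(N)=-\rho u_j-\rho\|y_\delta\|_2^2+O(N).
$$

Adding the noise bounds (11) gives

$$
\Delta_j\le-\kappa\rho u_j+\kappa^{-1}r_\epsilon Lu_{j+1}+C\Gamma .
$$

Because $\zeta^*$ is a maximizer and $\phi'\in\mathcal C$, we have $\sum_{j\le J}\kappa^j\Delta_j\ge0$. Put $\Sigma=\sum_{j\le J}\kappa^ju_j$. Since $\kappa^J\le L^{-2}$,

$$
\sum_{j\le J}\kappa^ju_{j+1}\le\kappa^{-1}\Sigma+\kappa^J|I_*|\le\kappa^{-1}\Sigma+1 .
$$

Consequently,

$$
(\kappa\rho-\kappa^{-2}r_\epsilon L)\,\Sigma\le C\Gamma .
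$$

The coefficient is at least $cL$, because $\kappa^3r>r_\epsilon$. Hence $u_2\le C\log^2L$.

*Step 6: the pointwise bound.* Apply Nazarov's inequality to $g=g_1$, with the sets $U_\delta\cap I_2$ and $\Omega_\epsilon$. By (9), $\|g\|_2^2\le Ce^{Cu_2}L^4$. Thus, on $\mathcal E_1$,

$$
g\text{ has spectrum in }\Omega_\epsilon,\qquad\sup_{\mathbb R}|g|\le B,\qquad\sup_{I_1}|g-\delta'|\le\beta^{-2}. \tag{13}
$$

In particular, $|\delta'(0)|\le2B$. $\square$

### 7.6. Proof of the upper bound (4)

Keep $\delta=\psi^*-\phi$, $g$ and $\widetilde Z$ from Section 7.5, and put $H=T_0\log^3L$. On $\mathcal E_1$, Lemma 1 and (13) give a polynomial $P_0\in\mathcal P$ with

$$
\|\delta-P_0\|_{C^1(I_0)}\le B^{-4}.
$$

Indeed, integrate the Taylor polynomial of $g$ of degree less than $N'$. Its error on $I_0$ is at most $B(1+T_0)e^{-N'}$, and $e^{-T_0}$ is smaller than every fixed power of $1/B$.

*Step 1: a second noise event.* The set $2\mathcal P$ has a $B^{-4}$-net in $C^1(I_0)$ of size $e^{CH}$. Apply (2) on this net, and use (3) on the event $\sup_{I_0}|\widetilde Z|\le L$. We obtain an event $\mathcal E_2$, of probability at least $1-Ce^{-T_0}$, on which

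$$
\Big|\int_{I_0}b\,(e^{-i\vartheta}-1)\,d\widetilde Z\Big|\le C\sqrt H\,\|e^{-i\vartheta}-1\|_{L^2(I_0)}+L^{-1}. \tag{14}
$$

This holds for $b\in\{1,k'\}$ and for all real $\vartheta$ within $B^{-4}$ of $2\mathcal P$ in $C^1(I_0)$. In Steps 2 and 3 we work on $\mathcal E_1\cap\mathcal E_2$.

*Step 2: the fitted phase is uniformly accurate.* Put $\vartheta=\delta+Q$ and $s=\|e^{-i\vartheta}-1\|_{L^2(I_0)}$. Up to a term independent of $Q$, the criterion maximized by $Q$ is

$$
-\frac{\sqrt\rho}2s^2+\operatorname{Re}\int_{I_0}(e^{-i\vartheta}-1)\,d\widetilde Z .
$$

By (14), its value at the competitor $-P_0$ is at least $-2/L$. Hence $\sqrt\rho\,s^2/2\le C\sqrt Hs+3/L$, and

$$
s^2\le CH/L . \tag{15}
$$

The polynomial $P=P_0+Q$ satisfies the same bound in place of $\vartheta$. Let $m$ be its oscillation on $I_0$. Markov's inequality for polynomials gives $|P'|\le CT_0m$. If $m>0$, a change of variables yields

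$$
\int_{I_0}|e^{-iP}-1|^2\,dt\ge\frac1{CT_0m}\int_{P(I_0)}|e^{-iy}-1|^2\,dy\ge\frac{c\min(m,1)^2}{T_0}.
$$

Therefore $m^2\le CT_0H/L=CL^{-4/5}\log^3L$. Together with (15), this gives an integer $n$ such that $|\vartheta-2\pi n|\le L^{-0.35}$ on $I_0$. In particular,

$$
\sin\vartheta=\delta+Q-2\pi n+O(L^{-1})\quad\text{on }I_0 . \tag{16}
$$

*Step 3: the linear correction.* By Definition 2,

$$
V=\int_{I_0}k'(Q-\sin\vartheta)\,dt+\rho^{-1/2}\operatorname{Im}\int_{I_0}k'e^{-i\vartheta}\,d\widetilde Z .
$$

Since $k'$ is odd, (16) shows that the first term equals $-\int_{I_0}k'\delta+O(L^{-1})$.

Put $G(t)=\delta(0)+\int_0^tg$. By (13), $-\int_{\mathbb R}k'G=\int_{\mathbb R} kg=g(0)$. The part of this integral outside $I_0$ is $O(Be^{-\sqrt{T_0}/2})=O(L^{-1})$. On $I_0$, we have $|G-\delta|\le\beta^{-1}$. So the first term in $V$ is $\delta'(0)+O(L^{-1})$.

By (14) and (15), replacing $e^{-i\vartheta}$ by $1$ in the stochastic integral costs $O(H/\sqrt L)=o(1)$. Hence

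$$
V-\delta'(0)=\rho^{-1/2}\Big(\operatorname{Im}\int_{I_0}k'\,d\widetilde Z+o(1)\Big),
$$

where the $o(1)$ has a deterministic bound that is uniform in $\phi$. The Gaussian term has variance at most $\|k'\|_2^2/2\le v_{2\epsilon}$. Since $|\delta'(0)|\le2B$,

$$
|\widehat\xi-\phi'(0)|=|\delta'(0)-[V]|\le|\delta'(0)-V| .
$$

Thus $\mathcal E_1\cap\mathcal E_2$ contributes at most $(v_{2\epsilon}+o(1))/\rho$ to the risk.

*Step 4: the exceptional events.* On $\mathcal E_1\setminus\mathcal E_2$ the error is at most $4B$. Off $\mathcal E_1$ it is at most $2\beta+2B$. These events contribute at most $CB^2e^{-T_0}+C\beta^2e^{-\Gamma}=o(1/\rho)$. $\square$

### 7.7. Proofs of Theorem 1(b) and Theorem 3

*Upper bound in Theorem 1(b).* Use the refined ridge with $\beta L$ in place of $\beta$. This is permitted because $\log(\beta L)\sim L$. On $\{\|X\|_0\le L\}$, the IF lies in $\mathcal F(\beta L)$ and (4) applies. By Lemma 3, the complement contributes at most $C\beta^2L^2e^{-cL^2}=o(1/\rho)$. Now let $\epsilon\to0$.

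*Lower bound in Theorem 1(b).* We use the shift argument of Bobrovsky and Zakai [20]. Let $\varphi$ be a real Schwartz function whose spectrum is a compact subset of the interior of $\Omega$. Then $\varphi'$ lies in the Cameron–Martin space of $X$.

Let $\mathbb P_\tau$ be the law of $(\phi-\tau\varphi,Y)$, with phases taken modulo $2\pi$. The uniform initial phase is invariant under this shift. Applying the Cameron–Martin formula to the prior and to the noise gives

$$
1+\chi^2(\mathbb P_\tau\|\mathbb P_0)=\exp\big(C_\varphi\tau^2/\beta^2+2\rho\|e^{i\tau\varphi}-1\|_2^2\big).
$$

Consider the Bayes estimator minus the derivative at $0$ of the first coordinate. Its means under $\mathbb P_\tau$ and $\mathbb P_0$ differ by $\tau\varphi'(0)$. The Cauchy–Schwarz inequality gives

$$
\tau^2\varphi'(0)^2\le\operatorname{mmse}(\beta,\rho)\,\chi^2(\mathbb P_\tau\|\mathbb P_0).
$$

Letting $\tau\to0$, we obtain

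$$
\operatorname{mmse}(\beta,\rho)\ge\frac{\varphi'(0)^2}{2\rho\|\varphi\|_2^2+C_\varphi/\beta^2}.
$$

By Plancherel's theorem, the supremum of $\varphi'(0)^2/\|\varphi\|_2^2$ over these $\varphi$ is $2v_*$. This proves Theorem 1(b).

*Theorem 3.* The upper bounds follow from the zero estimator and from (4). For the lower bounds, we may restrict attention to estimators with values in $[-\beta,\beta]$. Use the prior $\phi'=\beta X/K$ with $K\ge1$. It lies in $\mathcal F(\beta)$ when $\|X\|_0\le K$. By Lemma 3,

$$
\mathcal R(\beta,\rho)\ge\operatorname{mmse}(\beta/K,\rho)-C\beta^2e^{-cK^2}.
$$

If $r<r_*$, take $K$ to be a large constant and apply Theorem 1(a). If $r>r_*$, take $K=L$ and apply Theorem 1(b). $\square$

### 7.8. Proof of Corollary 1

In Lemma A6, let $\theta\to0$. Dominated convergence gives $\mathsf D_{\rm Sh}\sim\theta|\Omega|$ and $\rho\sim(r_*/2)\log(1/\theta)$. Hence $\log\mathsf D_{\rm Sh}(\rho)\sim-2\rho/r_*$.

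By (6), $\mathcal I_n\le\rho n$. Shannon's converse and the limit in Step 4 of Section 7.4 then give $\mathsf D_{\rm FM}\ge\mathsf D_{\rm Sh}$.

Conversely, fix $r>r_*$ and take $\beta=e^{\rho/r}$. Theorem 1(b) gives $\mathsf D_{\rm FM}(\rho)\le(v_*+o(1))\rho^{-1}e^{-2\rho/r}$. Let $r\downarrow r_*$. $\square$

### 7.9. Proof of Theorem 4

Take independent copies $x_1,x_2$ of $x=e^{i\phi}$, and put

$$
\Xi=2\rho\operatorname{Re}\int_{-T}^Tx_1\overline{x_2},\qquad\text{so that}\qquad|\Xi|\le4\rho T .
$$

If $|\Xi|>1/L$, then some block has $|q_b|\ge L^{-2\alpha-2}$. By Proposition 2(c) and stationarity,

$$
\mathbb P(|\Xi|>1/L)\le\exp(-2c_2L^2/\log L)
$$

for some $c_2>0$.

Let $\Lambda_x$ be the likelihood ratio of $Y_T$ given $x$, relative to pure noise. Averaging over the prior, put $\Lambda=\mathbb E_x\Lambda_x$ and $\widetilde\Lambda=\mathbb E_x[X(0)\Lambda_x]$. Write $e_D(y)=\sum_{j=1}^Dy^j/j!$, allowing $D=\infty$. By Lemma A5,

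$$
\mathbb E_0|\Lambda^{\le D}-1|^2=\mathbb E\,e_D(\Xi),\qquad\mathbb E_0|\widetilde\Lambda^{\le D}|^2=\mathbb E\big[X_1(0)X_2(0)\,e_D(\Xi)\big].
$$

Split according to whether $|\Xi|\le1/L$, and use the Cauchy–Schwarz inequality. Both quantities are at most

$$
\frac CL+\min\big\{e^{4\rho T},\,e(4L^{2\alpha})^D\big\}\,e^{-c_2L^2/\log L}.
$$

For small $c$, this tends to zero under hypothesis (b). It also tends to zero under hypothesis (a), with $D=\infty$.

Part (b) now follows from the Cauchy–Schwarz inequality, since

$$
\mathbb EF-\mathbb E_0F=\mathbb E_0[(\Lambda^{\le D}-1)F],\qquad\mathbb E[X(0)F]=\mathbb E_0[\widetilde\Lambda^{\le D}F].
$$

For part (a), the posterior mean is $\widehat X=\widetilde\Lambda/\Lambda$. Hence $\mathbb E|\widehat X|=\mathbb E_0|\widetilde\Lambda|\to0$. Since $\mathbb E\widehat X^4\le3$, Hölder's inequality gives $\mathbb E\widehat X^2\to0$. $\square$

## References

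[1] G.-R. Liu, Y.-C. Sheu, H.-T. Wu. Probabilistic analysis of scalogram ridges in signal processing. arXiv:2501.00270.

[2] N. Delprat, B. Escudié, P. Guillemain, R. Kronland-Martinet, P. Tchamitchian, B. Torrésani. Asymptotic wavelet and Gabor analysis: extraction of instantaneous frequencies. *IEEE Trans. Inf. Theory* 38, 1992.

[3] R. Carmona, W. Hwang, B. Torrésani. Characterization of signals by the ridges of their wavelet transforms. *IEEE Trans. Signal Process.* 45, 1997.

[4] I. Daubechies, J. Lu, H.-T. Wu. Synchrosqueezed wavelet transforms: an empirical mode decomposition-like tool. *Appl. Comput. Harmon. Anal.* 30, 2011.

[5] S. O. Rice. Noise in FM receivers. In *Time Series Analysis*, Wiley, 1963.

[6] D. C. Youla. The use of the method of maximum likelihood in estimating continuous-modulated intelligence which has been corrupted by noise. *Trans. IRE Prof. Group Inf. Theory* 3, 1954.

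[7] J. M. Wozencraft, I. M. Jacobs. *Principles of Communication Engineering*, Chapter 8. Wiley, 1965.

[8] T. J. Goblick. Theoretical limitations on the transmission of data from analog sources. *IEEE Trans. Inf. Theory* 11, 1965.

[9] H. L. Van Trees. *Detection, Estimation, and Modulation Theory, Part II*. Wiley, 1971.

[10] M. V. Burnashev. On the minimum attainable mean-square error for parameter transmission over a white Gaussian channel. *Probl. Inf. Transm.* 21, 1985.

[11] N. Merhav. Threshold effects in parameter estimation as phase transitions in statistical mechanics. arXiv:1005.3620.

[12] O. Lev, A. Khina. Energy-limited joint source–channel coding via analog pulse position modulation. arXiv:2109.00910.

[13] E. J. Candès, P. R. Charlton, H. Helgason. Detecting highly oscillatory signals by chirplet path pursuit. arXiv:gr-qc/0604017.

[14] É. Chassande-Mottin, A. Pai. Best chirplet chain: near-optimal detection of gravitational wave chirps. arXiv:gr-qc/0512137.

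[15] G. Reeves, J. Xu, I. Zadik. The all-or-nothing phenomenon in sparse linear regression. arXiv:1903.05046.

[16] J. Niles-Weed, I. Zadik. The all-or-nothing phenomenon in sparse tensor PCA. arXiv:2007.11138.

[17] H. J. Landau. Necessary density conditions for sampling and interpolation of certain entire functions. *Acta Math.* 117, 1967.

[18] A. N. Kolmogorov, V. M. Tikhomirov. ε-entropy and ε-capacity of sets in function spaces. *Uspekhi Mat. Nauk* 14, 1959.

[19] D. Kunisky, A. S. Wein, A. S. Bandeira. Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio. arXiv:1907.11636.

[20] B. Z. Bobrovsky, M. Zakai. A lower bound on the estimation error for certain diffusion processes. *IEEE Trans. Inf. Theory* 22, 1976.

[21] P. Borwein, T. Erdélyi. *Polynomials and Polynomial Inequalities*. Springer, 1995.

[22] E. M. Stein. *Harmonic Analysis*, Chapter VIII. Princeton University Press, 1993.

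[23] A. E. Ingham. Some trigonometrical inequalities with applications to the theory of series. *Math. Z.* 41, 1936.

[24] F. L. Nazarov. Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type. *St. Petersburg Math. J.* 5, 1994.

[25] T. Berger. *Rate Distortion Theory*, Section 4.5. Prentice-Hall, 1971.

## Appendix

| Symbol | Meaning |
|---|---|
| $\rho$ | Signal power, equal to the channel capacity per unit time |
| $\beta$, $L$ | Size of the IF, and $\log\beta$ |
| $\Omega$, $p$ | Spectrum and spectral density of the normalized IF |
| $r_*$, $v_*$ | Threshold constant and error constant |
| $\mathcal F(b)$ | Class of admissible IFs |
| $q_b$ | Correlation of two signals on $[b,b+1]$ |
| $\zeta^*(0)$, $\widehat\xi$ | Coherent ridge and refined ridge |

**Lemma A1** [21, 22]. *Let $I$ be a compact interval, and let $P$ be a real polynomial of degree at most $N$.*

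*(a) (Remez) If $E\subset I$ has positive measure, then $\sup_I|P|\le(4|I|/|E|)^N\sup_E|P|$.*

*(b) (Markov) $\sup_I|P'|\le2N^2|I|^{-1}\sup_I|P|$.*

*(c) (van der Corput) If $\Theta$ is real and smooth, $\Theta'$ is monotone, and $|\Theta'|\ge\lambda$ on $I$, then $|\int_Ie^{i\Theta}|\le4/\lambda$.*

**Lemma A2** (Ingham [23]). *Suppose that $|t_i-t_j|\ge\gamma>0$ for $i\ne j$, and let $\Omega'$ be an interval longer than $2\pi/\gamma$. Then*

$$
\int_{\Omega'}\Big|\sum_ja_je^{it_j\omega}\Big|^2d\omega\ge c\sum_j|a_j|^2,
$$

*where $c>0$ depends only on $\gamma$ and $|\Omega'|$.*

**Lemma A3** (Nazarov [24]). *There is an absolute constant $C$ such that, if $g\in L^2(\mathbb R)$ has spectrum in a set $\Sigma$ of finite measure and $|S|<\infty$, then*

$$
\|g\|_2^2\le Ce^{C|S||\Sigma|}\int_{\mathbb R\setminus S}|g|^2 .
$$

**Lemma A4** (Donsker–Varadhan). *For probability measures $\mathbb Q,\mathbb Q_0$ and $F\in L^1(\mathbb Q)$,*

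$$
\mathbb E_{\mathbb Q}F\le\mathrm{KL}(\mathbb Q\|\mathbb Q_0)+\log\mathbb E_{\mathbb Q_0}e^F .
$$

**Lemma A5** (Wiener chaos expansion; see [19]). *For $j=1,2$, let $\Lambda_j$ be the likelihood ratio of (1) with drift $f_j\in L^2$, relative to pure noise. Let $\Lambda_j^{\le D}$ be its projection onto the chaoses of order at most $D\le\infty$. Then*

$$
\mathbb E_0[\Lambda_1^{\le D}\Lambda_2^{\le D}]=\sum_{j=0}^D\frac1{j!}\Big(2\operatorname{Re}\int f_1\overline{f_2}\Big)^j .
$$

**Lemma A6** (Reverse water-filling [25]). *The distortion-rate function of $X$ is given parametrically, for $\theta>0$, by*

$$
\mathsf D_{\rm Sh}=\int\min(\theta,p)\,d\omega,\qquad\rho=\frac1{4\pi}\int\log^+\frac p\theta\,d\omega .
$$
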